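# Asymptotic Achievability of the Aperiodic Welch Bound and Tighter Lower Bounds for Quasi-Complementary Sequence Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the maximum aperiodic correlation magnitude of unimodular quasi-complementary sequence sets with set size $K$, flock size $M$ and length $N$. For fixed $K\ge 2M$, we prove that the Welch bound is asymptotically achievable, including its constant, if and only if $K=2M$. In particular, the least possible maximum correlation magnitude of two unimodular sequences is $(1/2+o(1))\sqrt N$. The converse uses a cosine delay weight, which improves the Welch bound even in the range $2<K/M\le\pi^2/4$, where no Levenshtein weight vector does so asymptotically. For $K=3M$ and $K=4M$, with large length and flock size, we construct sets within $0.5\%$ and $0.03\%$ of the new lower bound. These sets are asymptotically optimal among those with minimum total squared correlation.

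## I. Introduction

Aperiodic correlation governs the interference between unsynchronized signals in communication and radar systems. In a multicarrier system, each of $K$ users is assigned a flock of $M$ sequences of length $N$, and the receiver adds their $M$ correlations. All non-trivial correlation sums can vanish only if $K\le M$. To serve more users, one employs a quasi-complementary sequence set (QCSS), whose maximum non-trivial correlation magnitude $\delta_{\max}$ is small but positive. Conventional sequence sets are the case $M=1$.

The basic limit on $\delta_{\max}$ is the 1974 bound of Welch [1], which Sarwate [2] refined into a trade-off between auto- and cross-correlation. For $M=1$, Levenshtein [3] improved it for $K\ge4$ by weighting the shifts. Liu, Parampalli, Guan and Boztaş [4] did so for $K=3$. Liu, Guan and Mow [5], [6] extended this method to QCSSs. For large $N$, their generalized Levenshtein bound (GLB) can improve the Welch bound precisely when $K>\pi^2M/4$. Below this threshold, which includes the case of two conventional sequences, it has remained open whether the Welch bound gives the correct constant.

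On the construction side, Chu sequence pairs [7] and the recent families in [8] attain the order $\sqrt N$ of the Welch bound, with larger constants. The pairs in [9], [10] are optimal or asymptotically optimal for a mean-square criterion, which does not control the peak. The QCSSs in [11], [12] have $\delta_{\max}^2=MN$. This is asymptotically optimal as $K/M\to\infty$, but at $K=2M$ their $\delta_{\max}$ is asymptotically twice the Welch bound [11]. We know of no earlier construction that attains an aperiodic lower bound with $K/M$ tending to a finite limit greater than one.

In this paper, we settle the achievability of the Welch bound for all fixed $K\ge2M$. At $K=2M$, the optimum is $(1/2+o(1))\sqrt{MN}$, which matches the Welch bound. At every $K>2M$, the optimum exceeds the Welch bound by a constant factor. For conventional sequence sets, this covers every set size $K\ge2$.

We also show that the new lower bound is nearly exact at $K=3M$ and $K=4M$ when the flock size is large. For sets with minimum total squared correlation, we obtain the exact constants at these ratios.

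Section II gives the definitions and a correlation identity. The lower bounds are derived in Section III and the constructions in Section IV. Section V compares them with existing results, and Section VI lists the remaining cases. The longer proofs are in the appendices.

*Notations*: We write $j=\sqrt{-1}$, $e(z)=e^{j2\pi z}$ and $z_+=\max\{z,0\}$. The symbols $(\cdot)^*$, $(\cdot)^T$, $(\cdot)^H$, $\|\cdot\|_F$ and $\otimes$ denote the conjugate, transpose, conjugate transpose, Frobenius norm and Kronecker product. The Fourier matrix of order $q$ has entries $e(ab/q)$. All constants in $O(\cdot)$ are absolute.

## II. Preliminary

### A. Definitions

Sequences are indexed from $0$ and extended by zeros. Their aperiodic correlation is
$$R_{\mathbf x,\mathbf y}(\tau)=\sum_t x_ty_{t+\tau}^*,\qquad R_{\mathbf x}=R_{\mathbf x,\mathbf x}.$$

A $(K,M,N)$-QCSS consists of $K$ flocks, each containing $M$ sequences $\mathbf s^{k,m}$ of length $N$ with $|s_t^{k,m}|=1$. Throughout, $K>M$ and $\kappa=K/M$. Let $\mathbf S_t$ be the $K\times M$ matrix with entries $s_t^{k,m}$. The correlation sums are the entries of
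$$\mathbf C(\tau)=\sum_t\mathbf S_t\mathbf S_{t+\tau}^H .$$
The diagonal entries of $\mathbf C(0)$ equal $MN$. The largest magnitude of all other entries, over all $\tau$, is $\delta_{\max}$. We denote its minimum over all $(K,M,N)$-QCSSs by $\Delta(K,M,N)$.

The Welch bound [1] is
$$\delta_{\max}^2\ge\delta_W^2:=\frac{MN^2(K-M)}{K(2N-1)-1}.\tag{1}$$
For fixed $K$ and $M$, we have $\delta_W^2/(MN)\to(1-1/\kappa)/2$ as $N\to\infty$.

Following the terminology of [13], we call a QCSS a *Welch-bound-equality (WBE) set* if
$$\sum_t\mathbf S_t^H\mathbf S_{t+\sigma}=\begin{cases}KN\,\mathbf I,&\sigma=0,\\ \mathbf 0,&\sigma\ne0.\end{cases}\tag{2}$$
This condition concerns the total squared correlation and does not imply equality in (1).

A complete complementary code is a system with $K=M$ and $\delta_{\max}=0$. For such a code, $\sum_t\mathbf S_tz^t$ is $\sqrt{MN}$ times a unitary matrix on $|z|=1$. Hence every union of complete complementary codes, such as those in [11], [12], [14], is a WBE set.

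### B. A Property of Aperiodic Correlation

Define
$$\Phi_N(\theta)=\Big|\sum_{t=0}^{N-1}e^{j\theta t}\Big|^2=\sum_{|\tau|<N}(N-|\tau|)\cos\theta\tau .$$
The following lemma rests on a Doppler-shifted matrix form of the identity used by Pursley and Sarwate [15].

**Lemma 1.** For every QCSS and every real $\theta$,
$$\sum_\tau\|\mathbf C(\tau)\|_F^2\cos\theta\tau\ \ge\ MK^2\Phi_N(\theta).\tag{3}$$
Equality holds at $\theta=0$ if and only if the QCSS is a WBE set.

*Proof:* Put $\mathbf G_\sigma(t)=\mathbf S_t^H\mathbf S_{t+\sigma}$. By cyclicity of the trace,
$$\|\mathbf C(\tau)\|_F^2=\sum_{t,\sigma}\operatorname{tr}\big(\mathbf G_\sigma(t)^H\mathbf G_\sigma(t+\tau)\big).$$
Multiply by $e^{j\theta\tau}$ and sum over $\tau$. Since $\mathbf C(-\tau)=\mathbf C(\tau)^H$, we obtain
$$\sum_\tau\|\mathbf C(\tau)\|_F^2\cos\theta\tau=\sum_\sigma\Big\|\sum_t\mathbf G_\sigma(t)e^{j\theta t}\Big\|_F^2 .$$
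For $0\le t<N$, the $M$ diagonal entries of $\mathbf G_0(t)$ equal $K$. Keeping only their contribution gives (3). At $\theta=0$, the discarded terms vanish exactly when (2) holds. ∎

## III. Aperiodic Correlation Lower Bounds of Unimodular QCSSs

### A. Lower Bounds for Arbitrary Sets

In Levenshtein's method, the delay weight is the cyclic autocorrelation of a nonnegative vector of length $2N-1$. Lemma 1 allows a cosine of any frequency. As in Delsarte's linear programming method [16], negative weights are permitted because their terms can be discarded.

**Theorem 1 (Cosine-weighted bound).** For every real $\theta$, every $(K,M,N)$-QCSS satisfies
$$\delta_{\max}^2\ \ge\ \frac{MK\,\Phi_N(\theta)-M^2N^2}{K\sum_{|\tau|<N}(\cos\theta\tau)_+-1}.\tag{4}$$

*Proof:* We have $\|\mathbf C(0)\|_F^2\le KM^2N^2+K(K-1)\delta_{\max}^2$. For $\tau\neq0$, we have $0\le\|\mathbf C(\tau)\|_F^2\le K^2\delta_{\max}^2$. Substitute these estimates into (3) and divide by $K$. ∎

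**Remark 1.** At $\theta=0$, (4) is the Welch bound.

**Corollary 1.** For $0<x\le\pi/2$, let $s(x)=\sin(\min\{2x,\pi/2\})$. Then
$$\frac{\delta_{\max}^2}{MN}\ \ge\ \frac{\sin^2x-x^2/\kappa}{x\,\big(s(x)+x/N\big)}.\tag{5}$$

*Proof:* We may assume that the numerator is positive. Take $\theta=2x/N$, so that $\Phi_N(\theta)\ge N^2\sin^2x/x^2$. Since $(\cos2xu)_+$ is nonincreasing on $[0,1]$,
$$\sum_{|\tau|<N}(\cos\theta\tau)_+\le1+2N\int_0^1(\cos2xu)_+\,du=1+\frac{Ns(x)}x .$$
Now apply (4), omitting the $-1$ in its denominator. ∎

**Corollary 2.** For fixed $K>2M$,
$$\liminf_{N\to\infty}\Delta(K,M,N)/\delta_W>1 .$$

*Proof:* For small $x$, the limit of the right-hand side of (5) is
$$\frac{\sin^2x-x^2/\kappa}{x\sin2x}=\frac12\Big(1-\frac1\kappa\Big)+\frac{\kappa-2}{6\kappa}x^2+O(x^4).$$
When $\kappa>2$, a sufficiently small fixed $x$ makes this larger than $(1-1/\kappa)/2$. ∎

Taking $x=0.9$ and $x=0.96$, respectively, gives the following bounds for all sufficiently large $N$, uniformly in $M$:
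$$\delta_{\max}^2\ge0.3817\,MN\quad(K=3M),\qquad \delta_{\max}^2\ge0.4590\,MN\quad(K=4M).\tag{6}$$

### B. The WBE Case

**Theorem 2 (Lower bound for WBE sets).** Every WBE $(K,M,N)$-QCSS satisfies
$$\delta_{\max}^2\ge c_\kappa MN,\qquad c_\kappa=\frac1{\sqrt2}\Big(1-\frac1\kappa\Big)^{3/2}.\tag{7}$$

*Proof:* The difference between the two sides of (3) is nonnegative and vanishes at $\theta=0$. Its second derivative there is therefore nonnegative, which gives
$$\sum_\tau\tau^2\|\mathbf C(\tau)\|_F^2\le MK^2\,\frac{N^2(N^2-1)}6 .$$
Let $f$ equal $\|\mathbf C(\tau)\|_F^2$ on $[\tau-\frac12,\tau+\frac12)$, with the main peaks $KM^2N^2$ subtracted at $\tau=0$. Then $0\le f\le K^2\delta_{\max}^2$ and
$$A:=\int f=MK^2N^2\Big(1-\frac1\kappa\Big).$$
Moreover,
$$\int u^2f(u)\,du\le MK^2\frac{N^2(N^2-1)}6+\frac A{12}\le\frac{MK^2N^4}6 .$$
Among nonnegative functions with this mass and height bound, a centered rectangle has the least second moment, namely $A^3/(12K^4\delta_{\max}^4)$. Comparing the two estimates proves (7). ∎

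## IV. Asymptotically Optimal Sequence Sets

### A. Set Size $K=2M$

We start from a Chu sequence and its conjugate, the pair studied in [7]. Their ends contribute correlation terms of order $\sqrt n$, where $n$ is the length. We remove these terms by tapering the ends, refilling the resulting spectral gap, and restoring unit modulus by random rounding. Corrections of this kind come from the work of Körner [17] and Kahane [18] on flat polynomials.

**Lemma 2.** For every $n\ge2$, there are unimodular sequences $\mathbf x,\mathbf y$ of length $n$ such that
$$|R_{\mathbf x}(\tau)|+|R_{\mathbf y}(\tau)|=O(n^{3/7}\log^2n)\quad\text{for }\tau\ne0,$$
$$|R_{\mathbf x,\mathbf y}(\tau)|\le\sqrt{n/2}+O(n^{3/7}\log^2n)\quad\text{for all }\tau .$$

*Proof:* See Appendix A. ∎

**Theorem 3 (Optimum for $K=2M$).** For every $M\ge1$ and $N\ge4$,
$$\tfrac12\sqrt{MN}\ \le\ \Delta(2M,M,N)\ \le\ \tfrac12\sqrt{MN}+O(MN^{3/7}\log^2N).$$

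*Proof:* The lower bound follows from (1).

For the upper bound, first let $N=2n$ and take $\mathbf x,\mathbf y$ from Lemma 2. Let $(p_m)$ be a perfect Chu sequence of length $M$ [19]. Thus $|p_m|=1$ and $|\sum_mp_me(km/M)|=\sqrt M$ for every integer $k$. Index the flocks by $(k,\epsilon)\in\mathbb Z_M\times\{\pm1\}$, and use the Golay-type concatenation [20]
$$\mathbf s^{(k,\epsilon),m}=e(km/M)\,[\,\mathbf x,\ \epsilon p_m\mathbf y\,].$$
For $\tau\ge0$, the correlation sum of flocks $(k,\epsilon)$ and $(k',\epsilon')$ is
$$\sum_m e\Big(\frac{(k-k')m}M\Big)\Big(R_{\mathbf x}(\tau)+\epsilon\epsilon'R_{\mathbf y}(\tau)+\epsilon'p_m^*R_{\mathbf x,\mathbf y}(\tau-n)\Big).$$
At $\tau=0$, it vanishes for distinct flocks. At $\tau>0$, its magnitude is at most
$$M|R_{\mathbf x}(\tau)|+M|R_{\mathbf y}(\tau)|+\sqrt M\,|R_{\mathbf x,\mathbf y}(\tau-n)|,$$
and Lemma 2 gives the claim. Negative delays follow by symmetry.

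For odd $N$, append the entry $1$ to every sequence. This changes each correlation sum by at most $M$. ∎

Theorem 3 and Corollary 2 together give the main result.

**Corollary 3 (Achievability of the Welch bound).** For fixed $M\ge1$ and $K\ge2M$,
$$\lim_{N\to\infty}\Delta(K,M,N)/\delta_W=1\quad\Longleftrightarrow\quad K=2M .$$

When the flock size is close to the length, there is also an explicit construction. It uses the graceful labeling of a path [21].

**Theorem 4 (Explicit family).** If $M>N\ge2$, $M<2N$, and a real Hadamard matrix of order $M$ exists, then there is a $(2N,M,N)$-QCSS with $\delta_{\max}=M/2$. For $M=N+1=2^r$, it satisfies $\delta_{\max}/\delta_W\to1$ as $r\to\infty$.

*Proof:* Order the time indices as
$$(v_0,v_1,\dots,v_{N-1})=(0,N-1,1,N-2,\dots),$$
so that $|v_i-v_{i-1}|=N-i$. Let $(h_{m,i})_{0\le m,i<M}$ be the Hadamard matrix. For $(k,\epsilon)\in\mathbb Z_N\times\{\pm1\}$, define
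$$s^{(k,\epsilon),m}_{v_i}=e(ki/N)\,\frac{h_{m,i}+j\epsilon h_{m,i+1}}{1+j}.$$
These entries are unimodular. By orthogonality of the columns, the sum
$$\sum_ms^{(k,\epsilon),m}_{v_i}\big(s^{(k',\epsilon'),m}_{v_{i'}}\big)^*$$
has magnitude $M/2$ when $|i-i'|=1$ and vanishes when $|i-i'|>1$. Each delay with $0<|\tau|<N$ equals $v_{i'}-v_i$ for exactly one ordered pair with $|i-i'|=1$. All correlation sums at these delays therefore have magnitude $M/2$.

For $i=i'$, the displayed sum is $\frac M2(1+\epsilon\epsilon')e((k-k')i/N)$. Its sum over $i$ vanishes for distinct flocks. The limit follows by substitution in (1). ∎

### B. Set Sizes $K=3M$ and $K=4M$

For an integer $\kappa\ge2$, a *$(\kappa,R,\Lambda)$-list* is a finite list of $\kappa$-subsets of $\{0,\dots,N-1\}$, called blocks, with two properties:

- Every point lies in exactly $R\ge1$ blocks.
- Every positive integer occurs at most $\Lambda$ times in total as a difference within a block.

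Blocks may be repeated.

**Lemma 3.** For $\kappa\in\{2,3,4\}$ and $N>\kappa$, there is a $(\kappa,R,\Lambda)$-list with $\Lambda/(\kappa R)\le c_\kappa+O(1/N)$.

*Proof:* See Appendix B. ∎

**Lemma 4.** Suppose that a $(\kappa,R,\Lambda)$-list exists, and let $\eta>0$. Then, for infinitely many $M$, there is a WBE $(\kappa M,M,N)$-QCSS with
$$\delta_{\max}^2\le(1+\eta)\frac{\Lambda}{\kappa R}\,MN .$$

*Proof:* See Appendix C. ∎

**Theorem 5 (Exact constants for WBE sets).** Let $\kappa\in\{2,3,4\}$ and $N>\kappa$. For infinitely many $M$, there is a WBE $(\kappa M,M,N)$-QCSS with
$$\delta_{\max}^2=\big(c_\kappa+O(1/N)\big)MN .$$
Hence the constants
$$c_2=\frac14,\qquad c_3=\frac{2}{3\sqrt3},\qquad c_4=\frac{3\sqrt6}{16}$$
in Theorem 2 are best possible.

*Proof:* Apply Lemmas 3 and 4 with $\eta=1/N$, and compare with Theorem 2. ∎

## V. Discussions and Comparisons

### A. Comparisons with the Existing Lower Bound

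**Lemma 5 (GLB [3], [5]).** Let $\mathbf w\in\mathbb R^{2N-1}$ be nonnegative with sum $1$. Put
$$a=\frac{N(MN-1)}K,\qquad l_{s,t}=\min\{|s-t|,\,2N-1-|s-t|\}.$$
Then
$$\delta_{\max}^2\ge M\left(N-\frac{a\|\mathbf w\|^2+\sum_{s,t}l_{s,t}w_sw_t}{1-\|\mathbf w\|^2/K}\right).\tag{8}$$

The next observation allows a comparison with all weight vectors at once.

**Observation 1.** Fix $\kappa\le4$ and put $\gamma=(4/\pi^2-1/\kappa)_+$. As $N\to\infty$, uniformly in $\mathbf w$, the right-hand side of (8) divided by $MN$ is at most
$$\frac12\Big(1-\frac1\kappa\Big)+\frac\gamma2+\frac{\kappa\gamma^2}{16}+o(1).\tag{9}$$

*Proof:* We use the frequency-domain approach of [6]. Put $L=2N-1$ and $\hat w_k=\sum_sw_se(ks/L)$. Replacing the denominator in (8) by $1$ can only increase the expression. By Parseval's identity, the normalized result is
$$\frac1{NL}\sum_{|k|<N}\big(\Phi_N(2\pi k/L)-a\big)|\hat w_k|^2 .$$
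For odd $k$, $\Phi_N(2\pi k/L)=1/(4\sin^2(\pi k/(2L)))$. For even $k\neq0$ in this range, it is at most $1/2$. Since $a\sim N^2/\kappa$, all terms with $|k|\ge3$ are nonpositive for large $N$.

Let $u=|\hat w_1|^2$. The identity $\cos2\phi=2\cos^2\phi-1$ and Jensen's inequality give $|\hat w_2|\ge2u-1$. The expression is therefore at most
$$\frac12\Big(1-\frac1\kappa\Big)+\gamma u-\frac{(2u-1)_+^2}{\kappa}+o(1).$$
Maximizing over $u$ proves (9). ∎

For $2<\kappa\le\pi^2/4$, the GLB thus cannot improve the Welch constant, whereas Corollary 2 does. At $\kappa=3$ and $\kappa=4$, (6) exceeds (9). These improvements also apply to conventional sets of three and four sequences.

### B. Asymptotic Achievability of the Proposed Bounds

**Table I. Asymptotic values of $\delta_{\max}^2/(MN)$**

| | $K=2M$ | $K=3M$ | $K=4M$ |
|---|---|---|---|
| Welch bound | 0.2500 | 0.3333 | 0.3750 |
| Upper limit (9) on the GLB | 0.2500 | 0.3703 | 0.4587 |
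| Lower bound from Theorem 1 | 0.2500 | 0.3817 | 0.4590 |
| Constructions of Section IV | 0.2500 | 0.3849 | 0.4593 |
| Constructions of [11], [12] | 1 | 1 | 1 |

For large $N$, the value of $\delta_{\max}$ in Theorem 5 is within a factor $1.005$ of the lower bound for all QCSSs when $K=3M$. The factor is $1.0003$ when $K=4M$.

*Example 1:* For $N=7$, $31$ and $127$ with $M=N+1$, Theorem 4 gives $\delta_{\max}=4$, $16$ and $64$. The ratios to the Welch bound are approximately $1.110$, $1.024$ and $1.006$. The $(2N,N,N)$-QCSSs of [11] have $\delta_{\max}=N$, so one extra sequence per flock nearly halves the maximum correlation.

## VI. Conclusions

For fixed $K\ge2M$, the aperiodic Welch bound is asymptotically achievable exactly at $K=2M$. For $K=3M$ and $K=4M$, with the flock size allowed to grow, we have determined the optimal constant for WBE sets and confined it to a narrow interval for arbitrary sets.

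The exact constants for arbitrary sets with $K>2M$ remain open, and our constructions at ratios $3$ and $4$ require large flocks. The range $M<K<2M$, which does not arise for conventional sequence sets, is not settled here.

## Appendix A: Proof of Lemma 2

We use three standard estimates [22, Ch. IV], [23, Ch. 2]. Let $f$ be a real quadratic polynomial, and sum over the points of a translate of $\mathbb Z$ in an interval $I$.

- **(E1)** If $|f'|\le1/2$ on $I$, then $\sum e(f)=\int_Ie(f)+O(1)$.
- **(E2)** If $f'$ stays at distance at least $\lambda>0$ from $\mathbb Z$ on $I$, then $\sum e(f)=O(1/\lambda)$.
- **(E3)** If $|f''|=1/n$ and $|I|\le n$, then $\sum e(f)=O(\sqrt n)$.

We also use hypercontractivity [24, Theorem 9.21]. A real polynomial $Z$ of degree at most two in independent uniform signs satisfies $\|Z\|_p\le(p-1)\|Z\|_2$ for $p\ge2$. Markov's inequality with $p=\log n$ and a union bound give the following consequence.

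- **(H)** For any $O(n)$ complex polynomials of degree at most two in these signs, some choice of signs puts each within $O(\log n)$ standard deviations of its mean.

We may assume that $n$ is large. Set
$$T=n^{5/7},\qquad w(s)=\big(\min\{1,\ s/T,\ (n-s)/T\}\big)_+,\qquad u_t=w(t)\,e\Big(\frac{t^2}{2n}\Big).$$
Let $v_\tau(s)=w(s-\tau/2)\,w(s+\tau/2)$. This function takes values in $[0,1]$ and vanishes outside $(0,n)$. It is log-concave and symmetric about $n/2$, so it is nonincreasing for $s\ge n/2$. Its derivative is bounded by $2/T$ in magnitude and has total variation $O(1/T)$.

**Step 1: Cross-correlation of the tapered chirps.** Put $\mathbb L=\mathbb Z+(\tau-n)/2$. Completing the square and using that $e(s)$ is constant on $\mathbb L$, we obtain
$$|R_{\mathbf u,\mathbf u^*}(\tau)|=\Big|\sum_{s\in\mathbb L}v_\tau\Big(\frac n2+s\Big)e\Big(\frac{s^2}n\Big)\Big|=\Big|\int_0^{n/2}G(r)\,v_\tau'\Big(\frac n2+r\Big)\,dr\Big|,$$
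where $G(r)=\sum_{s\in\mathbb L,\,|s|\le r}e(s^2/n)$. We claim that
$$G(r)=e(1/8)\sqrt{\frac n2}+O\Big(\min\Big\{\sqrt n,\frac nr\Big\}+\min\Big\{\sqrt n,\frac n{n/2-r}\Big\}\Big).$$
For $r\le\sqrt n$, this is trivial. For $\sqrt n<r\le n/4$, use (E1) and the Fresnel integral, whose tails are $O(n/r)$. For $r>n/4$, apply (E2) to the additional terms with $|s|\le n/2-\sqrt n$, and bound any remaining $O(\sqrt n)$ terms trivially.

On $[n/2,n]$, the function $|v_\tau'|$ has integral at most $1$ and height at most $2/T$. Hence, for all $\tau$,
$$|R_{\mathbf u,\mathbf u^*}(\tau)|\le\sqrt{n/2}+O\big((n/T)\log n\big).\tag{10}$$

**Step 2: Autocorrelation.** Let $1\le\tau<n$ and $d=\min\{\tau,n-\tau\}$. We compare
$$R_{\mathbf u}(\tau)=\sum_{s\in\mathbb Z+\tau/2}v_\tau(s)\,e(-\tau s/n)\quad\text{with}\quad W(\tau)=\sum_{s\in\mathbb Z}w(s)^2e(-\tau s/n).$$
One summation by parts gives $W(\tau)=O(n/d)$. Two summations by parts show that both sums are $O(n^2/(d^2T))$.

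Suppose that $\tau\le n/2$. Since $w$ has total variation $2$, replacing $v_\tau$ by $w^2$ in the first sum costs $O(\tau)$. Replacing its summation grid by $\mathbb Z$ costs at most the total variation of $w(s)^2e(-\tau s/n)$, which is also $O(\tau)$. Moreover, $(\tau/n)W(\tau)=O(1)$.

If instead $\tau>n/2$, then $|R_{\mathbf u}(\tau)|\le d$ and $(1-\tau/n)W(\tau)=O(1)$. In both cases,
$$R_{\mathbf u}(\tau)-\Big(1-\frac\tau n\Big)W(\tau)=O\Big(\min\Big\{d,\frac{n^2}{d^2T}\Big\}\Big)=O(n^{3/7}).\tag{11}$$

**Step 3: Refilling the spectrum.** For $0\le k<n$, put $\beta_k=\sqrt{1-w(k)^2}$. Only $O(T)$ of these numbers are nonzero. With independent uniform signs $\epsilon_k$, define
$$g_t=\frac1{\sqrt n}\sum_{k=0}^{n-1}\epsilon_k\beta_k\,e(kt/n),\qquad0\le t<n .$$
Let $\mathbf g'$ be an independent copy, and set $\mathbf a=\mathbf u+\mathbf g$ and $\mathbf a'=(\mathbf u+\mathbf g')^*$. For $1\le\tau<n$,
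$$\mathbb E R_{\mathbf g}(\tau)=\Big(1-\frac\tau n\Big)\sum_k\beta_k^2e(-k\tau/n)=-\Big(1-\frac\tau n\Big)W(\tau).$$
By (11), the autocorrelation sidelobes of $\mathbf a$ and $\mathbf a'$ have means $O(n^{3/7})$. Their cross-correlation has mean $R_{\mathbf u,\mathbf u^*}(\tau)$.

Each correlation is a polynomial of degree at most two in the signs. We bound its coefficients as follows.

- There are $O(T)$ nonzero linear coefficients. Each is $O(1)$, by (E3) and partial summation.
- A quadratic coefficient indexed by $k,l$ has magnitude at most $\frac2n|\sum_{t\in I}e((k\pm l)t/n)|$. Here $I$ is the overlap interval, and the sign depends on the correlation. For fixed $k$, the sum of the squared magnitudes over $l$ is $O(1)$ by Parseval's identity. Only $O(T)$ values of $k$ occur.

Thus every correlation has variance $O(T)$. Each $g_t$ and $g_t'$ has mean zero and variance $O(T/n)$. By (H), we can fix the signs so that all correlations lie within $O(\sqrt T\log n)$ of their means and
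$$\rho:=\max_t\max\{|g_t|,|g'_t|\}=O(n^{-1/7}\log n).$$
By (10) and (11), the pair $\mathbf a,\mathbf a'$ now satisfies the correlation bounds of the lemma.

**Step 4: Restoring unit modulus.** Put $\mathbf b=\mathbf a/(1+\rho)$ and $\mathbf b'=\mathbf a'/(1+\rho)$. This does not increase any correlation magnitude. We have $|b_t|\le1$ everywhere and $1-|b_t|^2\le4\rho$ wherever $w(t)=1$. Hence
$$\sum_{t=0}^{n-1}(1-|b_t|^2)=O(T+\rho n)=O(n^{6/7}\log n).\tag{12}$$
The same holds for $\mathbf b'$.

Choose $z_t$ with $\operatorname{Re}(z_tb_t^*)=0$ and $|z_t|^2=1-|b_t|^2$. With new independent signs $\xi_t$, set $x_t=b_t+\xi_tz_t$, so that $|x_t|=1$. Construct $\mathbf y$ independently from $\mathbf b'$ in the same way.

Every non-trivial correlation of $\mathbf x,\mathbf y$ has the corresponding correlation of $\mathbf b,\mathbf b'$ as its mean. Each sign occurs in its linear term and in at most two quadratic terms, with coefficients at most twice the magnitude of the associated $z_t$. By (12), the variance is $O(n^{6/7}\log n)$.

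By (H), some choice of signs changes all these correlations by $O(n^{3/7}\log^{3/2}n)$. This proves the lemma. ∎

## Appendix B: Proof of Lemma 3

Since $\kappa\le4$, there are unit vectors $\mathbf e_1,\dots,\mathbf e_\kappa\in\mathbb R^3$ with pairwise inner products $-1/(\kappa-1)$. Their pairwise distances equal $2h$, where
$$h=\sqrt{\frac{\kappa}{2(\kappa-1)}} .$$
Let $\mathbf v$ be uniform on the unit sphere and put $X_i=(1+\langle\mathbf v,\mathbf e_i\rangle)/2$. By Archimedes' theorem, the projection of $\mathbf v$ on any unit vector is uniform on $[-1,1]$. Hence $X_i$ is uniform on $[0,1]$, and $X_i-X_{i'}$ is uniform on $[-h,h]$ for $i\neq i'$.

Let $Y$ be independent and uniform on $[0,1)$, and set $t_i=\lfloor(N-1)X_i+Y\rfloor$. Then $0\le t_i<N$ and $\Pr(t_i=t)\le1/(N-1)$. Conditional on $\mathbf v$, the probability that $t_i-t_{i'}=\tau$ is
$$\big(1-|(N-1)(X_i-X_{i'})-\tau|\big)_+ .$$
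Therefore, for every integer $\tau$ and $i\ne i'$,
$$\Pr(t_i-t_{i'}=\tau)\le\frac1{2h(N-1)}.\tag{13}$$

Give each $\kappa$-subset $B$ the weight $\frac{N-1}\kappa\Pr(\{t_1,\dots,t_\kappa\}=B)$. The *load* of a point or a difference is its weighted number of occurrences. By (13), every positive difference has load at most $(\kappa-1)/(2h)=\kappa c_\kappa$.

Every point $t$ has load $1-d_t$ with $d_t\ge0$. By (13) at $\tau=0$, the $t_i$ are distinct with probability $1-O(1/N)$. It follows that $D:=\sum_td_t=O(1)$.

For each $t$, distribute the additional weight $d_t(N-1)/(N-\kappa)$ uniformly over the $\kappa$-subsets containing $t$. The load of a point $t'$ increases by
$$\frac{N-1}{N-\kappa}\Big(d_{t'}+(D-d_{t'})\frac{\kappa-1}{N-1}\Big)=d_{t'}+\frac{(\kappa-1)D}{N-\kappa}.$$
All point loads are now equal and at least $1$. A uniform $\kappa$-subset containing $t$ has, on average, $O(1/N)$ pairs with any given difference. So each difference load increases by $O(1/N)$.

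Finally, consider minimizing the largest difference load subject to all point loads being $1$. This is a linear program with rational data, and we have shown that its value is at most $\kappa c_\kappa+O(1/N)$. Clearing denominators in a rational optimal solution gives the list. ∎

## Appendix C: Proof of Lemma 4

We use two classical results.

- **Wilson [25].** Fix $\Lambda$ and $\kappa$, and let $q\equiv1\pmod\Lambda$ be a sufficiently large prime. Prescribe a coset of the subgroup of $\Lambda$-th powers in $\mathbb Z_q^\times$ for each pair $i<i'\le\kappa$. Then there are $a_1,\dots,a_\kappa\in\mathbb Z_q$ such that each $a_{i'}-a_i$ lies in its prescribed coset.
- **Chowla, Erdős and Straus [26].** For fixed $N$ and all sufficiently large $P$, there are $N-2$ mutually orthogonal Latin squares of order $P$. Equivalently, a set $\Omega$ of $P^2$ points has $N$ partitions into $P$ lines of size $P$, such that lines from different partitions meet in exactly one point.

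Take a large prime $q\equiv1\pmod\Lambda$. By Dirichlet's theorem, there are infinitely many choices.

**Step 1: Labels.** Order each block increasingly. Assign a coset to every pair within a block, so that different occurrences of the same positive difference receive different cosets. Label the points of each block by Wilson's theorem. Then replace the block by $(q-1)/\Lambda$ copies, multiplying its labels by each nonzero $\Lambda$-th power in turn.

Let the new list have $b$ blocks. Every point lies in $P=R(q-1)/\Lambda$ of them, so $\kappa b=NP$. An *incidence* $\alpha$ consists of a block $B_\alpha$ of this list and a point $t_\alpha\in B_\alpha$. Write $a_\alpha$ for its label. The construction ensures the following property.

**(P)** For each $\tau>0$, the differences $a_{\alpha'}-a_\alpha$ are distinct over all pairs with $B_\alpha=B_{\alpha'}$ and $t_{\alpha'}-t_\alpha=\tau$.

**Step 2: Matrices.** We use the Latin-square construction of unbiased bases due to Wocjan and Beth [27]. Write the lines of the $t$-th partition of $\Omega$ as $L_{t,\ell}$, $\ell\in\mathbb Z_P$, and fix an ordering of each line. Number the $P$ incidences at each time $t$ by distinct $r_\alpha\in\mathbb Z_P$.

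Let $\mathbf V_\alpha$ have rows indexed by $(\ell,\chi)\in\mathbb Z_P^2$ and columns indexed by $\Omega$. Row $(\ell,\chi)$ contains the $\chi$-th Fourier row of order $P$ on the line $L_{t_\alpha,\ell+r_\alpha}$ and is zero elsewhere. These matrices have three properties:

1. $\mathbf V_\alpha\mathbf V_\alpha^H=P\,\mathbf I$.
2. For fixed $t$, the supports of the $\mathbf V_\alpha$ with $t_\alpha=t$ partition all matrix positions.
3. If $t_\alpha\ne t_{\alpha'}$, every entry of $\mathbf V_\alpha\mathbf V_{\alpha'}^H$ has magnitude $1$.

Let $\mathbf W_\alpha$ be the $q\times q$ matrix with entries $e((x+a_\alpha)y/q)$. The $(x,x')$ entry of $\mathbf W_\alpha\mathbf W_{\alpha'}^H$ equals $q$ if $x-x'=a_{\alpha'}-a_\alpha$ and is zero otherwise.

Put $\mathbf U_\alpha=\mathbf V_\alpha\otimes\mathbf W_\alpha$, so that $\mathbf U_\alpha\mathbf U_\alpha^H=\mathbf U_\alpha^H\mathbf U_\alpha=Pq\,\mathbf I$. Index the columns $\mathbf f_\alpha$ of the Fourier matrix of order $\kappa b$ by the incidences. Index the columns $\mathbf h_B$ of the Fourier matrix of order $b$ by the blocks. Define
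$$\mathbf S_t=\sum_{\alpha:\,t_\alpha=t}\big(\mathbf f_\alpha\mathbf h_{B_\alpha}^T\big)\otimes\mathbf U_\alpha .$$
By property 2, all entries of $\mathbf S_t$ are unimodular. We obtain a QCSS with $M=bP^2q$ and $K=\kappa M$.

**Step 3: Correlations.** Orthogonality of the $\mathbf h_B$ gives
$$\mathbf C(\tau)=b\sum_{\substack{B_\alpha=B_{\alpha'}\\ t_{\alpha'}-t_\alpha=\tau}}\big(\mathbf f_\alpha\mathbf f_{\alpha'}^H\big)\otimes\big(\mathbf U_\alpha\mathbf U_{\alpha'}^H\big).$$
At $\tau=0$, only $\alpha=\alpha'$ occurs, so $\mathbf C(0)=\kappa b^2Pq\,\mathbf I=MN\,\mathbf I$.

At $\tau>0$, the summands have disjoint supports by (P). By property 3, every nonzero entry of $\mathbf C(\tau)$ has magnitude $bq$. Therefore
$$\frac{\delta_{\max}^2}{MN}=\frac{bq}{P^2N}=\frac q{\kappa P}=\frac q{q-1}\cdot\frac\Lambda{\kappa R}.$$

Finally, orthogonality of the $\mathbf f_\alpha$ gives $\mathbf S_t^H\mathbf S_{t'}=\mathbf 0$ for $t\ne t'$. It also gives
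$$\sum_t\mathbf S_t^H\mathbf S_t=\kappa b\sum_\alpha\big(\mathbf h_{B_\alpha}^*\mathbf h_{B_\alpha}^T\big)\otimes Pq\,\mathbf I=(\kappa b)^2Pq\,\mathbf I=KN\,\mathbf I .$$
Thus the QCSS is a WBE set. Taking $q$ sufficiently large proves the lemma. ∎
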